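\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
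\newcommand{\ract}{\triangleleft}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cas}{\mathsf{C}}
\newcommand{\Lu}{\Lambda^{\mathrm{u}}}
\newcommand{\Lw}{\Lambda^{\mathrm{w}}}
\newcommand{\HdR}{H_{\mathrm{dR}}}

\title{De Rham Cohomology and Higher Order Differential Calculi
on the Orthogonal and Symplectic Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the standard $N^2$-dimensional bicovariant differential calculus $\Gamma$
on $\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$, $q$ transcendental, the de Rham
cohomology ring of Woronowicz' external algebra is computed. It is the
cohomology ring of $G\times \mathrm{U}(\infty)$, where $G$ is the classical
group. For $N\geq 5$ all differential Hopf algebras extending $\Gamma$ are
classified: they correspond to the subsets of $\{2,6,10,\ldots\}$. The
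cohomology ring of each of them is determined, and it is always infinite
dimensional. The proofs use a degeneration of the left-invariant forms to the
enveloping algebra of a twisted loop superalgebra.
\end{abstract}

\section{Introduction}

In Woronowicz' differential calculus on quantum groups \cite{Wo} the forms of
higher degree are not determined by the one-forms. A bicovariant first order
calculus $\Gamma$ has a largest extension to a differential Hopf algebra, the
universal one. It also has a smallest one, Woronowicz' external algebra
$\Gamma^\wedge$, which is defined by braided antisymmetrizers (\cite{Br},
\cite[Chapter 14]{KS}). So one has to ask which extensions exist and what their
de Rham cohomology is. For the standard $N^2$-dimensional calculi of type $A$
and transcendental $q$ both questions have been answered. Sch\"uler \cite{Sch}
showed that for $N\geq 3$ the two extreme extensions coincide and have
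$\binom{N^2}{k}$ independent left-invariant $k$-forms. Heckenberger \cite{He}
constructed Hodge, codifferential and Laplace-Beltrami operators. With these
tools Heckenberger and Sch\"uler \cite{HS2} proved a Hodge decomposition and
identified the cohomology with the algebra of biinvariant forms, which has the
Betti numbers of $\mathrm{U}(N)$.

The orthogonal and symplectic series behave differently. For the orthogonal
quantum groups it was shown in \cite{HS1} that $\Gamma^\wedge$ has no form of
maximal degree, so the Hodge operator of \cite{He} does not exist. The
Laplace-Beltrami operator is still available, and in \cite{HS2} it is used to
reduce the de Rham complex of types $B$, $C$, $D$ to its subcomplex of
biinvariant forms. On this subcomplex the Laplace-Beltrami operator vanishes,
but the differential does not. Therefore only a restricted Hodge decomposition
was obtained. To our knowledge both questions have remained open for these
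series.

We answer them here. Let $G=\mathrm{SO}(N)$, $N\geq 3$, or $G=\mathrm{Sp}(N)$,
$N\geq 4$ even, and let $\Gamma$ be the standard calculus on the corresponding
quantum group at transcendental $q$. Our main result (Theorem \ref{t-coh})
gives an isomorphism of graded algebras
\begin{equation}\label{eq-main}
\HdR(\Gamma^\wedge)\cong H^*(G;\C)\otimes{\textstyle\bigwedge}[y_1,y_3,y_5,\ldots],
\qquad \deg y_j=j .
\end{equation}
Thus the classical cohomology survives, and it is accompanied by one new
generator in every odd degree. The second factor is the cohomology ring of
$\mathrm{U}(\infty)$. One might hope to remove it by a better choice of the
higher order forms, but within differential Hopf algebras this is impossible.
For $N\geq 5$ we show that the differential Hopf algebras over $\Gamma$ form a
family $\Omega_I$ indexed by the subsets $I$ of $\cK:=\{2,6,10,\ldots\}$
(Theorem \ref{t-class}), and that
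\begin{equation}\label{eq-main2}
\HdR(\Omega_I)\cong H^*(G;\C)\otimes{\textstyle\bigwedge}[y_3,y_7,y_{11},\ldots]
\otimes{\textstyle\bigwedge}[\,y_{k-1}\mid k\in I\,].
\end{equation}
Here $\Omega_\cK=\Gamma^\wedge$. The universal calculus is $\Omega_\emptyset$,
and it has the cohomology of $G\times\mathrm{SO}(\infty)$.

In place of Hodge theory we use a limit $q\to 1$ in which the left-invariant
forms become the enveloping algebra of a Lie superalgebra. Several ingredients
of this approach are known. Braided Hopf algebras generated by
$U_q(\fg)$-modules were placed inside larger quantum groups by Rosso \cite{Ro}
and Majid \cite{Ma}. Flat quantisations of Kac-Moody algebras were obtained from
associators by Etingof and Kazhdan \cite{EK}; we use the construction of
\v{S}evera \cite{Se}. The superalgebra that appears is a variant of a twisted
affine superalgebra from van de Leur's list \cite{vdL}, and presentations of
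affine superalgebras go back to Yamane \cite{Ya}. The limit of the de Rham
differential is an instance of the functor of Duflo and Serganova \cite{DS}.

In Section \ref{sec-dha} we reduce the de Rham complex to biinvariant forms and
determine the universal calculus. Section \ref{sec-loop} introduces the loop
superalgebra, computes its cohomology and shows that its positive part is
defined by quadratic relations. In Section \ref{sec-quant} this superalgebra and
its central quotients are quantised. The classification is proved in Section
\ref{sec-class}, and the cohomology rings are computed in Section \ref{sec-coh}.

Throughout, $G$ is as above, $\fg$ is its Lie algebra and $q$ is a
transcendental complex number. By $\A$ we denote the Hopf algebra generated by
the matrix elements $u^i_j$ of the vector representation of $U_q(\fg)$. It is
cosemisimple, and its simple comodules $V_\lambda$ correspond to the irreducible
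representations of $G$. We use Sweedler's notation and sum over repeated
indices. The parity of a homogeneous element is its degree modulo two, and
$[\cdot,\cdot]$ is the graded commutator. For the general theory of bicovariant
calculi we refer to \cite{KS}.

\section{Differential Hopf Algebras}
\label{sec-dha}

Let $\cC$ be the category of finite dimensional right $\A$-comodules, braided by
the standard universal $r$-form $\br$. Let $\cC^{\mathrm{rev}}$ be the same
category with the inverse braiding. For $X,Y\in\cC$ we denote by $X\boxtimes Y$
the comodule $X\otimes Y$ with the right action
\[
(x\otimes y)\ract a=\br(x_{(1)},a_{(1)})\,\bar{\br}(a_{(2)},y_{(1)})\,
x_{(0)}\otimes y_{(0)} .
\]
This is a Yetter-Drinfeld module, that is, the left-invariant part of a
bicovariant bimodule. We use two standard facts (cf.\ \cite{Ho}, \cite{VY}).
Firstly, $\boxtimes$ is a braided tensor functor from
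$\cC\boxtimes\cC^{\mathrm{rev}}$ to Yetter-Drinfeld modules, whose tensor
constraint is a braiding of the two middle factors. Secondly, on a finite direct
sum of modules $X\boxtimes Y$ the action and the coaction generate the same
algebra of operators as $U_q(\fg)\otimes U_q(\fg)$. Indeed, the $l$-functionals
supply opposite Borel parts on the two factors, and the coaction supplies the
diagonal copy of $U_q(\fg)$. In particular, the modules
$V_\lambda\boxtimes V_\mu$ are simple and pairwise non-isomorphic.

Let $V\cong V^*$ be the fundamental comodule. The \emph{standard calculus}
$\Gamma$ has the left-invariant part $W=V\boxtimes V^*$ with basis
$\omega_{ij}$, see \cite[Section 3]{He}. Its differential is
$\dif a=\theta a-a\theta$, where $\theta=\sum_i\omega_{ii}$ is biinvariant. For
$a\in\A^+=\ker\varepsilon$ we have
\[
\omega(a):=S(a_{(1)})\dif a_{(2)}=\theta\ract a
=\br(u^k_i,a_{(1)})\br(a_{(2)},u^i_l)\,\omega_{kl}.
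\]
Hence all matrix elements of $V_\lambda$ are closed if and only if the double
braiding of $V\otimes V_\lambda$ is trivial. Evaluation on the product of the
highest weight vectors shows that this happens only for $\lambda=0$. Since $W$
is simple, $\omega(\A^+)=W$.

\begin{defin}
A \emph{differential Hopf algebra over} $\Gamma$ is an $\mathbb{N}_0$-graded
super Hopf algebra $\Omega$, generated by $\Omega^0=\A$ and the bicovariant
bimodule $\Omega^1=\Gamma$, together with an extension of $\dif$ to a derivation
and coderivation of degree one with $\dif^2=0$. Its cohomology is denoted by
$\HdR(\Omega)$.
\end{defin}

Let $\sigma$ be Woronowicz' braiding. The tensor algebra $T(W)$ is a braided
Hopf algebra in which $W$ is primitive. Its braiding $\Psi$ is $(-1)^{kl}\sigma$
in bidegree $(k,l)$. A \emph{pre-Nichols algebra} is a quotient of $T(W)$ by a
graded Hopf ideal which is a Yetter-Drinfeld submodule and lies in degrees
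$\geq2$. The left-invariant forms of a differential Hopf algebra $\Omega$
constitute a pre-Nichols algebra $\Lambda$, and $\Omega=\A\otimes\Lambda$ is its
bosonisation. Woronowicz' algebra is $\Gamma^\wedge=\A\otimes\Lw$ with
$\dif=[\theta,\cdot\,]$. Here $\Lw$ is the Nichols algebra, the unique
pre-Nichols algebra without primitive elements of degree $\geq 2$ \cite{AS}.

For $\Gamma^\wedge$ the next lemma is the reduction proved in \cite{HS2}. We
need it for all differential Hopf algebras.

\begin{lemma}\label{l-inv}
Let $\Omega=\A\otimes\Lambda$ be a differential Hopf algebra over $\Gamma$, and
let $B\subset\Lambda$ be the algebra of biinvariant forms. Then
$H(B)\to\HdR(\Omega)$ is an isomorphism, and $\HdR(\Omega)$ is a connected graded
Hopf algebra. Its coproduct is induced by the chain map
\[
\varDelta'=(P\otimes P)\varDelta_\Lambda:B\to B\otimes B,
\]
where $P$ is the projection of the comodule $\Lambda$ onto its invariants.
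\end{lemma}

\begin{proof}
Let $\varphi$ be a linear functional on $\Gamma$, extended by zero to $\Omega$,
and put $\iota=(\varphi\otimes\id)\varDelta$. Since $\dif$ is a coderivation,
\[
\iota\dif+\dif\iota=(\varphi\dif\otimes\id)\varDelta_{\mathrm L}.
\]
Hence every $\varphi\dif$ acts by zero on the left comodule $\HdR(\Omega)$. So
the matrix elements of each simple subcomodule are closed, and the subcomodule
is trivial. The same argument applies to the right coaction. By cosemisimplicity
$\Omega$ is the direct sum of $B$ and an acyclic complex, and the projection
$\Pi$ onto $B$ is a chain map. In particular $\HdR^0(\Omega)=\C$, and the
K\"unneth formula makes $\HdR(\Omega)$ a Hopf algebra. Finally, if
$\varDelta_\Lambda x=x'\otimes x''$, then
$\varDelta x=x'_{(0)}\otimes x'_{(1)}x''$. Therefore
$(\Pi\otimes\Pi)\varDelta=\varDelta'$ on $B$.
\end{proof}

Assume now that $N\geq 5$. Then $V\otimes V=V_0\oplus V_\fg\oplus V_\fp$, where
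$V_0$ is trivial, $V_\fg$ is the adjoint comodule, and $V,V_0,V_\fg,V_\fp$ are
simple and pairwise non-isomorphic. Put
$W_\mu=V_\mu\boxtimes V_\mu^*\subset W\otimes W$ for $\mu\in\{0,\fg,\fp\}$, and
\[
\Lu:=T(W)/(W_\fg\oplus W_\fp).
\]

\begin{prop}\label{p-univ}
Let $N\geq 5$. Then $\A\otimes\Lu$ with $\dif=[\theta,\cdot\,]$ is a
differential Hopf algebra over $\Gamma$. Every differential Hopf algebra over
$\Gamma$ is a quotient of it.
\end{prop}

\begin{proof}
The invariant element $\theta\otimes\theta$ corresponds to an automorphism of
$V\otimes V$. Hence $\theta\otimes\theta=\theta_0+\theta_\fg+\theta_\fp$ with
nonzero invariant elements $\theta_\mu\in W_\mu$. Note that
$\theta_0\ract a=\varepsilon(a)\theta_0$.

Let $\Omega$ be a differential Hopf algebra over $\Gamma$. Expanding the
Maurer-Cartan equation $\dif\omega(a)=-\omega(a_{(1)})\omega(a_{(2)})$ with
$\omega(a)=\theta\ract a-\varepsilon(a)\theta$, we get
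\begin{equation}\label{eq-MC}
\dif\omega(a)=[\theta,\omega(a)]-\theta^2\ract a,\qquad a\in\A^+ .
\end{equation}
Consider the map $a\mapsto(\varepsilon(a),\theta\ract a,\theta_\fg\ract a,
\theta_\fp\ract a)$. Its image is a Yetter-Drinfeld submodule of
$\C\oplus W\oplus W_\fg\oplus W_\fp$ which projects nontrivially to each
summand. So the map is surjective. Inserting into (\ref{eq-MC}) all $a\in\A^+$
with $\theta\ract a=0$, we see that $W_\fg\oplus W_\fp$ vanishes in $\Omega$.
Then $\theta^2=\theta_0$, and (\ref{eq-MC}) shows that
$\dif=[\theta,\cdot\,]$ on $W$. The same holds on $\A$, and hence on $\Omega$.

Conversely, $\sigma$ acts on $W_\mu$ as the product of a scalar and its inverse.
So $W_\mu$ is primitive in $T(W)$, and $\Lu$ is a pre-Nichols algebra. The
derivation $\dif=[\theta,\cdot\,]$ of $\A\otimes\Lu$ is a coderivation because
$\varDelta\theta=\theta\otimes1+1\otimes\theta$. The derivation
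$\dif^2=[\theta_0,\cdot\,]$ vanishes on $\A$ and commutes with $\dif$. Hence it
vanishes on $\dif\A$, and therefore everywhere.
\end{proof}

\section{A Twisted Loop Superalgebra}
\label{sec-loop}

In this section $V=\C^N$ is the classical vector representation. Its invariant
form satisfies $(u,v)=\epsilon(v,u)$ with $\epsilon=\pm1$. Let $X^\T$ be the
adjoint of $X\in\End V$, so that $\fg=\{X\mid X^\T=-X\}$. Put
$\fp=\{X\mid X^\T=X\}$ and let $\fp_0$ be its traceless part. We identify
$u\otimes u'$ with the operator $w\mapsto(u',w)u$. Then
$(u\otimes u')^\T=\epsilon\,u'\otimes u$.

For odd $a\in\mathbb{Z}$ let $s_a=1$ if $a\equiv1$ and $s_a=-1$ if $a\equiv3$.
All congruences are modulo $4$. In $\mathfrak{gl}(V|V)[t,t^{-1}]$ we write
\[
x_a(B)=t^a\begin{pmatrix}0&B\\ s_aB^\T&0\end{pmatrix}\quad(a\text{ odd}),
\qquad
t^m(A,D)=t^m\begin{pmatrix}A&0\\0&D\end{pmatrix}\quad(m\text{ even}).
\]
Define $\fL=\bigoplus_{k\in\mathbb{Z}}\fL_k$ by $\fL_a=x_a(\End V)$ for odd $a$,
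$\fL_m=t^m(\fg,\fg)$ for $m\equiv0$, and $\fL_m=t^m(\fp,\fp)$ for $m\equiv2$.
This is a Lie superalgebra, with the brackets
\begin{align}
[t^m(A,D),x_a(B)]&=x_{a+m}(AB-BD),\label{eq-br1}\\
[x_a(B),x_b(B')]&=t^{a+b}\bigl(s_bBB'^\T+s_aB'B^\T,\;s_aB^\T B'+s_bB'^\T B\bigr).
\label{eq-br2}
\end{align}
The constant term of the supertrace of a product is a nondegenerate invariant
form $\langle\cdot,\cdot\rangle$ on $\fL$. On $\fL_0=\fg\oplus\fg$ it is the
difference of the two trace forms. As an $\fL_0$-module,
$\fL_1=V\boxtimes V^*$, where $\boxtimes$ now denotes the outer tensor product.

The elements $c_k=t^k(\one,\one)$, $k\equiv2$, are central. Let
$\fs_k\subset\fL_k$ be the subspace of elements of supertrace zero. It is the
orthogonal complement of $c_{-k}$ if $k\equiv2$, and all of $\fL_k$ otherwise.
For $I\subset\cK$ we put
\[
\fn=\bigoplus_{k\geq1}\fs_k,\qquad
\fn_I=\fn/\mathrm{span}\{c_k\mid k\in I\}.
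\]
The subspace $Z_I=\mathrm{span}\{c_k\mid k<0\text{ or }k\in I\}$ is central and
isotropic. Hence $\fL^I=Z_I^\perp/Z_I$ is a graded Lie superalgebra with a
nondegenerate invariant form. Its positive part is $\fn_I$, and it agrees with
$\fL$ in degrees $0$ and $\pm1$.

\begin{lemma}\label{l-gen}
(i) $[\fs_{\pm1},\fs_{\pm k}]=\fs_{\pm(k+1)}$ for $k\geq1$.\\
(ii) Let $y\in\fn_I$ be of degree $k\geq2$, and suppose that $[\fL_{-1},y]=0$ in
$\fL^I$. Then $y\in\C c_k$ if $k\in\cK\setminus I$, and $y=0$ otherwise.
\end{lemma}

\begin{proof}
(i) The left hand side is an $\fL_0$-submodule. For even $k$ it is nonzero by
(\ref{eq-br1}), and $\fs_{\pm(k+1)}$ is simple. For odd $k$ the brackets with
$x_{\pm1}(\one)$ give all diagonal elements $t^{\pm(k+1)}(M,M)$. These generate
$\fs_{\pm(k+1)}$, since $\fg$ and $\fp_0$ have no invariants.

(ii) By invariance of the form, a representative of $y$ is orthogonal to
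$[\fs_{-1},\fs_{1-k}]=\fs_{-k}$.
\end{proof}

Put $\theta=x_1(\one)$. Since $[\theta,\theta]=2c_2$ is central, $\ad\theta$ is
a differential on $\fn_I$. It commutes with the diagonal copy of $\fg$ in
$\fL_0$. Let
\[
J_I=\{3,7,11,\ldots\}\cup\{k-1\mid k\in I\}.
\]

\begin{lemma}\label{l-DS}
The cohomology of $(\fn_I,\ad\theta)$ is the direct sum of the adjoint module
$x_1(\fg)$ in degree one and the invariant lines $\C x_j(\one)$, $j\in J_I$.
\end{lemma}

\begin{proof}
By (\ref{eq-br1}) and (\ref{eq-br2}),
\[
[\theta,x_a(B)]=t^{a+1}(B+s_aB^\T,B+s_aB^\T),\qquad
[\theta,t^m(A,D)]=x_{m+1}(D-A).
\]
In even degrees both the cocycles and the coboundaries are the diagonal
elements. In degree $a\equiv3$ the cocycles are $x_a(\fp)$ and the coboundaries
are $x_a(\fp_0)$. In degree $a\equiv1$ the cocycles are $x_a(\fg\oplus\C\one)$
if $a+1\in I$, and $x_a(\fg)$ otherwise. The coboundaries in this degree are
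$x_a(\fg)$, except that there are none for $a=1$.
\end{proof}

The following presentation is needed only for the classification. Note that
$S^2\fL_1=(\fp\boxtimes\fp)\oplus(\fg\boxtimes\fg)$.

\begin{prop}\label{p-pres}
Let $N\geq5$. Then $\fn$ is the Lie superalgebra generated by $\fL_1$ subject to
the vanishing of the bracket on the submodule
$(\fg\boxtimes\fg)\oplus(\fp_0\boxtimes\fp_0)$ of $S^2\fL_1$.
\end{prop}

\begin{proof}
Let $\fq$ be the superalgebra with this presentation. It carries an action of
$\fL_0$. By Lemma \ref{l-gen}(i) it maps onto $\fn$, and the map is bijective in
degrees one and two. Let $k\geq3$ and identify $\fq_j$ with $\fn_j$ for $j<k$.
We have to show that $\dim\fq_k\leq\dim\fn_k$.

For even $m$ let $\fm_m=\fg$ if $m\equiv0$, and $\fm_m=\fp_0$ if $m\equiv2$. For
$M\in\fm_m$ write $A_m(M)=t^m(M,0)$ and $D_m(M)=t^m(0,M)$. Choose mutually
orthogonal hyperbolic pairs $e_i,f_i$, $i=1,2$, with $(f_i,e_i)=1$. By
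(\ref{eq-br2}) the following holds for $a+b<k$:
\begin{itemize}
\item[($*$)] if $u\perp v$, then $[x_a(u\otimes u'),x_b(v\otimes v')]$ equals
$(u',v')A_{a+b}(M)$, where $M=\epsilon s_b\,u\otimes v+s_a\,v\otimes u$. In
particular the bracket is zero if also $u'\perp v'$.
\end{itemize}
There is an analogous formula with $D_{a+b}$ if $u'\perp v'$.

\emph{Even $k$.} The map $F(B,B')=[x_1(B),x_{k-1}(B')]$ is a surjection of
$\fL_0$-modules from $(V\otimes V)\boxtimes(V\otimes V)$ to $\fq_k$.

Firstly, $F$ vanishes on the product of the two traceless parts. The traceless
part $\fg\oplus\fp_0$ of $V\otimes V$ is generated by $e_1\otimes e_2$, so it
suffices to show that $F(e_1\otimes e_1,e_2\otimes e_2)=0$. As $N\geq5$, there
are vectors $z,w$ orthogonal to $e_1,e_2$ with $(z,w)=1$. For a suitable sign,
$M=e_2\otimes z\pm z\otimes e_2$ lies in $\fm_{k-2}$. We have $Me_1=0$ and
$Mw=e_2$. Hence
\[
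x_{k-1}(e_2\otimes e_2)=[A_{k-2}(M),x_1(w\otimes e_2)],
\]
and $x_1(e_1\otimes e_1)$ commutes with both entries of this bracket. This
proves the claim. So $\fq_k$ is a quotient of
\[
\bigl((\fg\oplus\fp_0)\boxtimes\C\bigr)\oplus
\bigl(\C\boxtimes(\fg\oplus\fp_0)\bigr)\oplus\C .
\]
Moreover, for $u\perp v$ we can write
$F(u\otimes u',v\otimes v')=(u',v')F_0(u\otimes v)$ with a $\fg$-linear map $F_0$
on $\fg\oplus\fp_0$.

Secondly, let $M\in\fm_{k-2}$, and write $M^\T=\eta M$ with $\eta=\pm1$. By the
first step, $[D_{k-2}(M),A_2(M')]=0$ for all $M'\in\fp_0$. Take $B=e_1\otimes u'$
and $B'=e_2\otimes v'$. By ($*$) and the Jacobi identity we get
$F(B',BM)+F(B,B'M)=0$, that is,
\[
(u',Mv')\,F_0(e_1\otimes e_2+\eta\epsilon\,e_2\otimes e_1)=0 .
\]
The argument of $F_0$ is a nonzero element of $\fm_{k-2}$. Hence $F_0$ vanishes
on $\fm_{k-2}$. The second factor is treated in the same way, with $A$ and $D$
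interchanged. So $\fq_k$ is a quotient of
$(\fm_k\boxtimes\C)\oplus(\C\boxtimes\fm_k)\oplus\C$. For $k\equiv2$ this module
is $\fn_k$.

Thirdly, let $k\equiv0$. We show that every invariant functional $\ell$ on
$\fq_k$ is zero. There are scalars $\phi_a$ and $\alpha_m$ such that
\[
\ell[x_a(B),x_{k-a}(B')]=s_a\phi_a\tr(BB'^\T),\qquad
\ell[A_m(M),A_{k-m}(M')]=\alpha_m\tr(MM').
\]
The symmetry of the bracket gives $\phi_{k-a}=-\phi_a$ and
$\alpha_{k-m}=-\alpha_m$. By invariance, $\ell$ vanishes on
$[A_m(M),D_{k-m}(M')]$ and on $[A_m(M),c_{k-m}]$. Now apply $\ell$ to the Jacobi
identity for $A_m(M)$, $x_a(B)$, $x_b(B')$ with $m+a+b=k$. Since
$M^\T=s_as_bM$, we obtain
\[
2s_b\alpha_m\tr(MBB'^\T)=s_b(\phi_a+\phi_b)\tr(MBB'^\T),
\]
so $2\alpha_{k-a-b}=\phi_a+\phi_b$. For odd $a$ with $1\leq a\leq k-3$ this
yields
\[
\phi_1+\phi_a=2\alpha_{k-1-a}=-2\alpha_{a+1}=-\phi_1+\phi_{a+2}.
\]
Hence $\phi_a=a\phi_1$ for all $a$. Then $-\phi_1=\phi_{k-1}=(k-1)\phi_1$, so
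$\phi_1=0$ and $\ell=0$.

\emph{Odd $k$.} Put $\fm=\fm_{k-1}$. The kernel of the action
$\fm\otimes V\to V$ consists of traceless tensors. For $N\geq5$ the traceless
tensors in $V^{\otimes3}$ are spanned by products of three pairwise orthogonal
vectors. This follows from Weyl's description of their irreducible summands
\cite[Chapter 10]{GW}. So the kernel is spanned by elements $M\otimes u$ with
$M=v\otimes w\pm w\otimes v\in\fm$ and $u,v,w$ pairwise orthogonal. By ($*$),
$A_{k-1}(M)$ is then a multiple of
$[x_1(v\otimes f_2),x_{k-2}(w\otimes e_2)]$, and $x_1(u\otimes e_1)$ commutes
with both entries. By equivariance, $[A_{k-1}(M),x_1(B)]$ therefore depends only
on $MB$. The same reasoning applies to $D_{k-1}$. Thus there are $\fL_0$-linear
maps $p_A,p_D,p_c:\End V\to\fq_k$ with
\begin{gather*}
[A_{k-1}(M),x_1(B)]=p_A(MB),\qquad [D_{k-1}(M),x_1(B)]=-p_D(BM),\\
[c_{k-1},x_1(B)]=p_c(B),
\end{gather*}
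where $p_c:=0$ if $k\equiv1$. Their images span $\fq_k$.

Let $B=e_1\otimes e_1$, $E_i=e_i\otimes f_i$, $s=s_{k-2}$ and
\[
h_i=[x_1(e_i\otimes e_i),x_{k-2}(f_i\otimes f_i)]
=t^{k-1}(sE_i+E_i^\T,\;E_i+sE_i^\T).
\]
Then $[h_1,x_1(B)]=0$ because $[x_1(B),x_1(B)]=0$, and $[h_2,x_1(B)]=0$ by
($*$). If $k\equiv1$, the first equation says that $p_A(B)=p_D(B)$. If
$k\equiv3$, the two equations read
\[
\Bigl(\delta_{i1}-\frac2N\Bigr)(p_A-p_D)(B)+\frac2N\,p_c(B)=0,\qquad i=1,2 .
\]
Since $\End V$ is a simple $\fL_0$-module, we get $p_A=p_D$ and $p_c=0$ in both
cases. Hence $\dim\fq_k\leq N^2$.
\end{proof}

\section{Quantisation}
\label{sec-quant}

The structure constants of $\A$ and $\Gamma$ lie in the field
$\Bbbk=\mathbb{Q}(q^{1/2})$. As $q$ is transcendental, we can also embed $\Bbbk$
into $K=\C((\hbar))$ by $q=e^{\nu\hbar}$, where $\nu\neq0$ is a constant fixed
below. The rank of a linear map defined over $\Bbbk$ is the same over $\C$ and
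over $K$. In this section we work over $K$ and $R=\C[[\hbar]]$.

The vector representation of $U_\hbar(\fg)$ gives a lattice $W_R$ in $W_K$. If
$\Lambda$ is a pre-Nichols algebra over $K$, let $\Lambda_R$ be the image of
$T(W_R)$ in $\Lambda$. In each degree it is a
$U_\hbar(\fg)\otimes U_\hbar(\fg)$-module which is free of finite rank over $R$.
We call $\Lambda_R/\hbar\Lambda_R$ the \emph{classical limit} of $\Lambda$. The
$R$-matrix is congruent to $1$ modulo $\hbar$. Hence the classical limit is a
super Hopf algebra with an action of $\fL_0$, generated by the primitive
subspace $W_R/\hbar W_R=\fL_1$. The coaction of $\A$ becomes the diagonal action
of $\fg$, and $\theta$ becomes $x_1(\one)$.

We recall two theorems. Consider a linear symmetric tensor category with an
infinitesimal braiding $\Cas$, and let $\tau$ be its symmetry. An associator
$\Phi$ deforms it to a braided category over $R$, with associativity constraint
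$\Phi(\hbar\Cas_{12},\hbar\Cas_{23})$ and braiding $\tau e^{\hbar\Cas/2}$. We fix
an even associator. By Drinfeld's theorem \cite{Dr1,Dr2}, for a suitable $\nu$
the deformation of the finite dimensional $\fg$-modules along the Casimir tensor
of the trace form is braided equivalent to the category of
$U_\hbar(\fg)$-modules which are free of finite rank. The equivalence is the
identity modulo $\hbar$. Since $\Phi$ is even, inverting the braiding amounts to
changing the sign of the Casimir tensor.

Let $\cD_0$ be the category of $\mathbb{N}_0$-graded $\fL_0$-modules with finite
dimensional components. We give it the graded flip $\tau$ and deform it along
the Casimir tensor $\Cas_0$ of $\langle\cdot,\cdot\rangle|_{\fL_0}$. By the above,
$\cD_0$ is a model for graded $U_\hbar(\fg)\otimes U_\hbar(\fg)$-modules with the
inverse braiding on the second factor. In this model $W_R$ with the braiding
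$\Psi$ corresponds to $\fL_1$.

The second theorem is due to \v{S}evera \cite{Se}. Let $F:\cD\to\cD_0$ be a
braided comonoidal functor between braided monoidal categories, and let $M$ be a
cocommutative coalgebra in $\cD$. Suppose that the composite $F(M)\to F(1)\to1$
and all composites
\[
\gamma_{X,Y}:F(X\otimes M\otimes Y)\to F(X\otimes M\otimes M\otimes Y)\to
F(X\otimes M)\otimes F(M\otimes Y)
\]
are isomorphisms. Then $F(M\otimes M)$ is a Hopf algebra in $\cD_0$. Its product
is $F(\id\otimes\varepsilon\otimes\id)\gamma_{M,M}^{-1}$, and its coproduct comes
from the coalgebra $M\otimes M$.

\begin{prop}\label{p-quant}
For each $I\subset\cK$ there is a pre-Nichols algebra $H^I$ over $K$ whose
classical limit is $U(\fn_I)$.
\end{prop}

\begin{proof}
Consider the $\mathbb{N}_0$-graded $\fL^I$-modules with finite dimensional
components. The Casimir tensor $\Cas=\sum_{k\in\mathbb{Z}}\Cas_k$ of $\fL^I$, with
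$\Cas_k\in\fL^I_k\otimes\fL^I_{-k}$, acts on the tensor product of two such
modules, since the sum is finite on each vector. It is symmetric and commutes
with $\fL^I$, so it is an infinitesimal braiding. Let $\cD$ be the deformed
category.

Put $F(X)=X/\fn_IX$, with the natural projections
$F(X\otimes Y)\to F(X)\otimes F(Y)$. For $k\neq0$ one leg of $\Cas_k$ lies in
$\fn_I$. Hence these projections intertwine $\Cas$ with $\Cas_0$, and
$F:\cD\to\cD_0$ is a braided comonoidal functor.

Let $M$ be the module induced from the trivial module of $\fL^I_{\leq0}$. It is
free of rank one over $U(\fn_I)$. The module map $M\to M\otimes M$ with
$1\mapsto1\otimes1$ has its image in $\ker\Cas$, because $\Cas(1\otimes1)=0$. So
$M$ is a cocommutative coalgebra in $\cD$ as well. By freeness, $F(M)$ is the
unit object, and $x\otimes y\mapsto[x\otimes1\otimes y]$ identifies $X\otimes Y$
with $F(X\otimes M\otimes Y)$. With these identifications $\gamma_{X,Y}$ is the
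identity modulo $\hbar$. Hence it is invertible.

By \v{S}evera's theorem $F(M\otimes M)$ is a graded Hopf algebra in $\cD_0$.
Modulo $\hbar$, the map $u\mapsto[1\otimes u]$ identifies it with the Hopf
algebra $U(\fn_I)$. Its component of degree one is $\fL_1$. By Lemma
\ref{l-gen}(i) and Nakayama's lemma it is generated by this component. Under
Drinfeld's equivalence it therefore becomes a quotient Hopf algebra of $T(W_R)$
which is free over $R$. We obtain $H^I$ by extending scalars to $K$.
\end{proof}

\begin{lemma}\label{l-prim}
Let $k\geq2$, and let $z\in H^I_R$ be a primitive element of degree $k$ which is
not divisible by $\hbar$. Then $k\in\cK\setminus I$, and $z$ reduces to a nonzero
multiple of $c_k$. In particular, the primitive elements of $H^I$ of degree $k$
form a space of dimension at most one.
\end{lemma}

\begin{proof}
We compute in $\cD_0$ modulo $\hbar^2$, where the associator is trivial. Let
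$\Psi_j$ and $\tau_j$ act on the factors $j$ and $j+1$ of $W^{\otimes k}$. The
extreme components of the coproduct of $T(W)$ are
\[
\varDelta_{1,k-1}=\sum_{j=1}^k\Psi_1\cdots\Psi_{j-1},\qquad
\varDelta_{k-1,1}=\sum_{j=1}^k\Psi_{k-1}\cdots\Psi_j .
\]
The braiding of $W^{\otimes(k-1)}$ with $W$ is $\Psi=\Psi_1\cdots\Psi_{k-1}$.
Since $\Psi_j\cdots\Psi_{k-1}\Psi_{k-1}\cdots\Psi_j$ is congruent to
$1+\hbar\sum_{l>j}(\Cas_0)_{jl}$, we get
\begin{equation}\label{eq-first}
\Psi\varDelta_{k-1,1}-\varDelta_{1,k-1}\equiv
\hbar\sum_{j=1}^k\tau_1\cdots\tau_{j-1}\sum_{l>j}(\Cas_0)_{jl}\pmod{\hbar^2}.
\end{equation}
Pair the first factor with $f\in\fL_{-1}$. By invariance of the form, the
coefficient of $\hbar$ in (\ref{eq-first}) then sends $w_1\cdots w_k$, up to an
overall sign, to
\[
\sum_{j=1}^k(-1)^{j-1}w_1\cdots w_{j-1}\,\ad[f,w_j](w_{j+1}\cdots w_k).
\]
This is the action of $f$ on the induced module $M=U(\fn_I)$. Formula
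(\ref{eq-first}) passes to the free quotient $H^I_R$, and its left hand side
annihilates $z$. The reduction $y$ of $z$ is primitive in $U(\fn_I)$, so
$y\in\fn_I$. It follows that $[f,y]=0$ for all $f\in\fL_{-1}$. Now apply Lemma
\ref{l-gen}(ii).
\end{proof}

\begin{cor}\label{c-wor}
Over $K$ we have $H^\cK=\Lw$. Hence the classical limit of $\Lw$ is
$U(\fn_\cK)$.
\end{cor}

\section{Classification}
\label{sec-class}

\begin{thm}\label{t-class}
Let $N\geq5$. The primitive elements of $\Lu$ of degree $\geq 2$ are spanned by
nonzero biinvariant elements $z_k$ of degree $k$, one for each $k\in\cK$. For
$I\subset\cK$ put
\[
\Lambda_I=\Lu/(z_k\mid k\in I),\qquad \Omega_I=\A\otimes\Lambda_I .
\]
Every differential Hopf algebra over $\Gamma$ is isomorphic to exactly one
$\Omega_I$. The classical limit of $\Lambda_I$ is $U(\fn_I)$, and the Hilbert
series of $\Lambda_I$ is
\begin{equation}\label{eq-hilb}
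\prod_{j\geq0}\frac{(1+t^{2j+1})^{N^2}}
{(1-t^{4j+2})^{2(N^2-1-\dim\fg)}(1-t^{4j+4})^{2\dim\fg}}\;
\prod_{k\in\cK\setminus I}\frac1{1-t^k}\,.
\end{equation}
\end{thm}

\begin{proof}
We begin over $K$. The component of degree two of $H^I$ has no summand isomorphic
to $W_\fg$ or $W_\fp$. So each $H^I$ is a quotient of $\Lu$. On the other hand,
the classical limit of $\Lu$ satisfies the relations of Proposition \ref{p-pres},
and is therefore a quotient of $U(\fn)$. Comparing dimensions we get
$\Lu=H^\emptyset$.

Let $k\in\cK$. The kernel of $\Lu\to H^{\{k\}}$ is zero in degrees $<k$ and is a
line in degree $k$. Since the kernel is a coideal, this line consists of
primitive elements. Let $z_k$ be a generator of it. By Lemma \ref{l-prim} the
$z_k$ span all primitive elements of degree $\geq2$, and $z_k$ can be normalised
so that it reduces to $c_k$. The line is a one-dimensional object of
$\cC\boxtimes\cC^{\mathrm{rev}}$, hence trivial. Thus $z_k$ is biinvariant and
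$\Lambda_I$ is a pre-Nichols algebra.

The classical limit of $\Lambda_I$ is a quotient of
$U(\fn)/(c_k\mid k\in I)=U(\fn_I)$. By Lemma \ref{l-prim} the image of $z_k$ in
$H^I$ vanishes for $k\in I$. Hence $\Lambda_I$ maps onto $H^I$, and so
$\Lambda_I=H^I$. The Poincar\'e-Birkhoff-Witt theorem gives (\ref{eq-hilb}).
Moreover, the primitive elements of $\Lambda_I$ of degree $\geq2$ are spanned by
the $z_k$ with $k\notin I$.

The algebra $\Lu$ and its spaces of primitive elements are defined over $\Bbbk$.
Hence so are the algebras $\Lambda_I$, and the statements on dimensions and
primitive elements hold over $\C$ as well.

The differential of $\A\otimes\Lu$ is inner, so it descends to $\Omega_I$. The
$\Omega_I$ are distinguished by (\ref{eq-hilb}). Finally, let
$\A\otimes\Lambda$ be any differential Hopf algebra over $\Gamma$. By Proposition
\ref{p-univ}, $\Lambda$ is a quotient of $\Lu$. Let $I$ be the set of those $k$
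for which $z_k$ vanishes in $\Lambda$. A nonzero element of least degree in the
kernel of $\Lambda_I\to\Lambda$ would be primitive of degree $\geq 2$. It would
then be a multiple of some $z_k$ with $k\notin I$, contrary to the choice of
$I$. Hence $\Lambda=\Lambda_I$.
\end{proof}

By Corollary \ref{c-wor} we have $\Omega_\cK=\Gamma^\wedge$. For $N=3,4$ we take
this as the definition of $\Omega_\cK$ and put $\Lambda_\cK=\Lw$. Formula
(\ref{eq-hilb}) with $I=\cK$ remains valid in these cases.

\section{De Rham Cohomology}
\label{sec-coh}

We need the following variant of the theorem of Hopf and Samelson, in which
commutativity is not assumed.

\begin{lemma}\label{l-hopf}
Let $H$ be a connected graded Hopf algebra over $\C$. Suppose that $H$ is
generated by elements of odd degree and has no nonzero primitive element of even
degree. Then $H$ is the exterior algebra on its space $Q$ of primitive elements.
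\end{lemma}

\begin{proof}
The bracket of two primitive elements is primitive of even degree, hence zero.
So we obtain a Hopf algebra map $\bigwedge Q\to H$. It is injective because it is
injective on primitive elements. If it is not surjective, choose
$x\notin\bigwedge Q$ of least odd degree. All elements of smaller degree lie in
$\bigwedge Q$. Hence $\varDelta x-x\otimes1-1\otimes x$ is a $2$-cocycle of the
cobar complex of $\bigwedge Q$. The second cohomology of this complex is the
symmetric square of $Q$, which lies in even degrees. So the cocycle is a
coboundary, and $x$ is primitive modulo $\bigwedge Q$. This contradicts
$x\notin\bigwedge Q$.
\end{proof}

\begin{thm}\label{t-coh}
Let $I=\cK$, or let $N\geq5$ and let $I\subset\cK$ be arbitrary. Then
$\HdR(\Omega_I)$ is an exterior algebra on primitive elements of odd degree, and
\[
\HdR(\Omega_I)\cong H^*(G;\C)\otimes{\textstyle\bigwedge}[\,y_j\mid j\in J_I\,],
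\qquad\deg y_j=j .
\]
In particular, (\ref{eq-main}) and (\ref{eq-main2}) hold.
\end{thm}

\begin{proof}
By Lemma \ref{l-inv} we have to compute the cohomology of the complex $B$ of
invariants of $\Lambda_I$, with $\dif=[\theta,\cdot\,]$. This complex, its
product and the map $\varDelta'$ are defined over $\Bbbk$. So we may first work
over $K$.

Let $B_R$ be the invariant part of $(\Lambda_I)_R$. A $U_\hbar(\fg)$-module which
is free of finite rank is the direct sum of its isotypic components. Hence $P$
preserves the lattice and reduces to the classical projection. It follows that
$B_R$ is a complex of free $R$-modules of finite rank, that the product and
$\varDelta'$ are chain maps over $R$, and that
\[
B_R/\hbar B_R=\bigl(U(\fn_I)^\fg,\ \ad\theta\bigr).
\]
Here we used Corollary \ref{c-wor} and Theorem \ref{t-class}.

In characteristic zero, cohomology commutes with taking enveloping algebras
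\cite[Appendix B]{Qu} and with taking $\fg$-invariants. By Lemma \ref{l-DS} the
cohomology of $\fn_I$ is concentrated in odd degrees. So it is an abelian Lie
superalgebra, and we obtain
\begin{equation}\label{eq-E1}
E_1:=H(B_R/\hbar B_R)=\bigl({\textstyle\bigwedge}\fg\bigr)^\fg\otimes
{\textstyle\bigwedge}[\,y_j\mid j\in J_I\,],
\end{equation}
where $y_j$ is the class of $x_j(\one)$. The map $\varDelta'$ induces on $E_1$
the coproduct for which the $y_j$ are primitive and which is dual, on the first
factor, to the product of $(\bigwedge\fg^*)^\fg$. By the theorem of Hopf, Koszul
and Samelson \cite{Ko}, $(\bigwedge\fg)^\fg\cong H^*(G;\C)$ is the exterior
algebra on its primitive elements, and these have odd degree. Thus all primitive
elements of $E_1$ have odd degree, and they generate $E_1$ as an algebra.

Consider the $\hbar$-adic Bockstein spectral sequence $(E_r,\beta_r)$ of $B_R$.
Since the product and $\varDelta'$ are chain maps, each $\beta_r$ is a derivation
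and a coderivation of degree one (cf.\ \cite{Bro}). Suppose that
$\beta_1=\dots=\beta_{r-1}=0$, so that $E_r=E_1$. Then $\beta_r$ maps a primitive
element to a primitive element of even degree, that is, to zero. Hence
$\beta_r=0$. By induction the spectral sequence degenerates. Consequently
$H(B_R)$ is free over $R$, and $H(B_R)/\hbar H(B_R)=E_1$.

So $H(B_R)\otimes_RK$ has the same Poincar\'e series as $E_1$. By Nakayama's
lemma it is generated by elements of odd degree. It has no nonzero primitive
element of even degree, for a suitable multiple of such an element would reduce
to a nonzero one in $E_1$. These three properties are statements on ranks of maps
defined over $\Bbbk$. Therefore they hold for $H(B)=\HdR(\Omega_I)$ over $\C$. By
Lemmas \ref{l-inv} and \ref{l-hopf}, $\HdR(\Omega_I)$ is an exterior algebra on
primitive elements of odd degree. Their degrees are determined by the Poincar\'e
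series of (\ref{eq-E1}).
\end{proof}

\begin{cor}
Let $N\geq5$ and let $\Omega$ be any differential Hopf algebra over $\Gamma$.
Then $\HdR(\Omega)$ is infinite dimensional and $\dim\HdR^3(\Omega)=2$, whereas
$\dim H^3(G;\C)=1$. In particular, $\Omega$ has no form of maximal degree.
\end{cor}

\begin{rems}
1. For $\mathrm{SO}_q(2n+1)$ and $\mathrm{Sp}_q(2n)$, the latter with $n\geq 2$,
the Poincar\'e series of Woronowicz' complex is
\[
\prod_{i=1}^n(1+t^{4i-1})\prod_{j\geq1}(1+t^{2j-1}).
\]
For $\mathrm{SO}_q(2n)$ the factor $1+t^{4n-1}$ of the first product is replaced
by $1+t^{2n-1}$.

2. The failure of Hodge theory can now be measured. The biinvariant forms of
$\Gamma^\wedge$ are harmonic \cite{HS2}, and by Corollary \ref{c-wor} their
dimensions are those of $U(\fn_\cK)^\fg$. For example, let $G=\mathrm{SO}(N)$
with $N\geq7$. The summands $\bigwedge^3\fL_1$, $\fL_1\otimes(\fn_\cK)_2$ and
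$\fL_3$ contain $2$, $2$ and $1$ independent invariants. So there are five
independent biinvariant harmonic $3$-forms, while the third Betti number is two.

3. As in \cite{He} and \cite{HS2}, we have assumed that $q$ is transcendental.
For a fixed $k$, the formula for $\dim\HdR^k(\Gamma^\wedge)$ extends to all $q$
which are not roots of unity and lie outside a finite set, because only finitely
many ranks are involved. Our argument does not decide whether exceptional values
occur. It also leaves open the classification for $N=3,4$, and the cohomology of
calculi attached to other representations.
\end{rems}

\end{document}
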